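# A spiral and a polygon: a short proof of Hind's optimal ellipsoid embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Hind's theorem that $E(1,a_2,\dots,a_n)$ embeds, up to arbitrarily small shrinking, into $B^4(\frac{3a_2}{a_2+1})\times\mathbb C^{n-2}$, and that this is optimal when $a_2=3d-1\le a_3,\dots,a_n$. The same proof covers the cube. The embedding is a single cotangent lift, with no folding. The obstruction uses only closed holomorphic spheres, starting from one obtained by gluing cylinders to a polygon.

## 1. Introduction

Write
$$E(a_1,\dots,a_n)=\Big\{\sum_j \pi|z_j|^2/a_j\le 1\Big\},\qquad P(R,R)=\{\pi|z_1|^2\le R,\ \pi|z_2|^2\le R\},$$
and put $B^4(R)=E(R,R)$ and $cE(a_1,\dots,a_n)=E(ca_1,\dots,ca_n)$.

**Theorem** (Hind [H]). *Let $n\ge3$, $a_2\ge1$ and $\lambda=a_2/(a_2+1)$.*

**(a)** *For every $0<c<1$, the ellipsoid $cE(1,a_2,\dots,a_n)$ embeds symplectically into*
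$$\big(B^4(3\lambda)\cap P(2\lambda,2\lambda)\big)\times\mathbb C^{n-2}.$$

**(b)** *Let $a_3,\dots,a_n\ge a_2$, and let $d$ be a positive integer. If $a_2=3d-1$, then $E(1,a_2,\dots,a_n)$ does not embed symplectically into $B^4(R)\times\mathbb C^{n-2}$ for any $R<3\lambda$. If $a_2=2d+1$, it does not embed symplectically into $P(R,R)\times\mathbb C^{n-2}$ for any $R<2\lambda$.*

### Known results and proofs

Hind proved (a) by multiple symplectic folding, building on Guth [G]. A variant appears in [CHS]. The recent accounts [MSi4, Si] still rely on folding, and I know of no other proof.

Hind deduced (b) from the existence theorem for finite energy planes of Hind and Kerman [HK]. McDuff [M] gave another proof for the ball, using obstruction bundle gluing.

The simplest route to (b) that I know is that of McDuff and Siegel [MSi1, MSi2, MSi3], surveyed in [Si]. It has four steps:

1. Define an invariant count of spheres tangent to a local divisor.
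2. Prove that the count is positive in dimension four, using automatic transversality.
3. Show that it survives stabilization.
4. Transfer it to the ellipsoid. This uses punctured curves or, in the sketch in [Si], a family of ellipsoid embeddings and a further compactness argument.

Using scattering diagrams as well, they proved that $3a/(a+1)$ is optimal for $E(1,a)\times\mathbb C^{n-2}$ for all $a\ge(7+3\sqrt5)/2$ [MSi4]. That later extension is not reproved here.

### What is new

The contribution is a simpler proof of both parts.

For (a), we wind the moment triangle of the ellipsoid around a point of the moment polygon of the target, like a spiral staircase, and take the cotangent lift. There are no Hamiltonian displacements and no induction over folds.

For (b), we impose tangency to the transcendental divisor $\log x+i\log y=0$. Spheres for the standard complex structure then correspond to meromorphic 1-forms on $\mathbb{CP}^1$. Existence comes from a polygon and regularity from a Vandermonde matrix, in all dimensions at once (Lemma 2). This replaces steps 2 and 3. Stokes' theorem replaces step 4 (Lemma 3). What we need of step 1 is proved in Lemmas 4 and 5, following Cieliebak–Mohnke [CM] and [MSi1].

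The only substantial background is the textbook theory of closed holomorphic spheres, recalled in §3.1.

## 2. The embedding

Put $a=a_2$, rescale by $1/\lambda$, and exchange the first two coordinates. It suffices to show that, for every compact set $S$ in the interior of $E(a+1,\frac{a+1}{a})$, there is a symplectic embedding
$$S\times\mathbb C\longrightarrow \big(B^4(3)\cap P(2,2)\big)\times\mathbb C .$$
Part (a) follows by taking the product with $\mathbb C^{n-3}$.

In the shifted moment coordinates $x=\pi|z_1|^2-1$ and $y=\pi|z_2|^2-1$, the ellipsoid and the target correspond to the triangle and the pentagon
$$\Delta=\{x>-1,\ y>-1,\ x+ay<0\},\qquad \Omega=\{|x|<1,\ |y|<1,\ x+y<1\}.$$

### 2.1. Passing to a cotangent bundle

We recall Traynor's trick [T, Sch]. Given $\eta>0$, choose nested smooth closed discs
$$R_j\subset(0,(j+1)\eta)\times(0,1),\qquad R_j\subset \operatorname{int}R_{j+1},\qquad \operatorname{area}R_j=j\eta,$$
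for $j$ up to any required bound. By Moser's argument there is an area preserving embedding $(q,\xi)$ of a round disc that takes each disc $\{\pi|z|^2\le j\eta\}$ to $R_j$. It satisfies $0<q(z)\le\pi|z|^2+2\eta$.

Apply this map to $z_1$ and $z_2$, and subtract $1$ from both $q$-coordinates. For small $\eta$ this embeds $S$ symplectically in $\Delta\times(0,1)^2\subset T^*\mathbb R^2$. By compactness there is an $\varepsilon>0$ such that the image lies in $\operatorname{int}\Delta_\varepsilon\times(\varepsilon,1-\varepsilon)^2$, where
$$\Delta_\varepsilon=\{x\ge-1+\varepsilon,\ \ y\ge-1+\varepsilon,\ \ x+ay\le-(1+a)\varepsilon\}.$$
On $\Delta_\varepsilon$ we have $|y|<1$, because $a\ge 1$. Also, $x>-\varepsilon$ implies $y<-\varepsilon$.

### 2.2. The spiral

**Lemma 1.** *There is a smooth immersion $g:\Delta_\varepsilon\to\Omega$ such that:*

1. *$g$ is injective on each segment $\{x=\mathrm{const}\}$.*
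2. *If $m\in\mathbb Z^2$, and at some point both $|m\cdot g_x|$ and $|m\cdot g_y|$ are at most $1-2\varepsilon$, then $m=0$.*

*Proof.* Round the corners of $\overline\Omega$ slightly, to get a smooth convex body $K\subset\overline\Omega$ containing the four points $(\pm(1-\varepsilon),0)$ and $(0,\pm(1-\varepsilon))$. Let $\gamma:\mathbb R\to\partial K$ be the periodic arclength parametrization with $\gamma(t)=(t,-1)$ for small $|t|$.

Since $0$ is interior to $K$, the vectors $\gamma(t),\gamma'(t)$ form a basis. By convexity and compactness there is a constant $C$ such that, for every $t$, every $v\in K$ can be written as
$$v=\alpha\gamma(t)+\beta\gamma'(t),\qquad \alpha\le1,\quad|\beta|\le C.\tag{1}$$

Fix $N>(C+1/\varepsilon)/\varepsilon$. Choose a smooth $\phi:\mathbb R\to\mathbb R$ with
$$\phi'\ge1,\qquad \phi(x)=x\ \text{ for }x\le-\varepsilon,\qquad \phi'=N(1+\phi)\ \text{ wherever }\phi\ge0.$$
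For instance, solve $\phi'=F(\phi)$ with $\phi(-\varepsilon)=-\varepsilon$, where $F\ge1$ is smooth, $F(s)=1$ for $s\le-\varepsilon$, and $F(s)=N(1+s)$ for $s\ge0$. Define
$$g(x,y)=\begin{cases}(\phi(x),\,y)&\text{if }\phi(x)\le0,\\[2pt] |y|\,\gamma\big(\phi(x)/|y|\big)&\text{if }\phi(x)\ge0.\end{cases}$$
In the second case $x>-\varepsilon$, so $-1<y<-\varepsilon$. The two formulas therefore agree near $\{\phi=0\}$, and $g$ is smooth.

Where $\phi\le0$, the map takes values in $(-1,0]\times(-1,1)\subset\Omega$. Its differential is $\operatorname{diag}(\phi',1)$, and all the claims are immediate.

Where $\phi\ge0$, we have $g(x,y)\in|y|\,\partial K\subset\Omega$. Thus $g(x,y)$ determines $y$, which gives property 1. With $t=\phi(x)/|y|\in[0,\phi(x)/\varepsilon]$,
$$g_x=\phi'(x)\,\gamma'(t),\qquad g_y=-\gamma(t)+t\gamma'(t),$$
so $g$ is an immersion.

Let $m$ be as in property 2, with its sign chosen so that $m\cdot\gamma(t)\ge0$. Then
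$$|m\cdot\gamma'|\le\frac1{N(1+\phi)},\qquad m\cdot\gamma\le1-2\varepsilon+t\,|m\cdot\gamma'|.$$
By (1), every $v\in K$ satisfies
$$m\cdot v\le 1-2\varepsilon+\frac{t+C}{N(1+\phi)}\le 1-2\varepsilon+\frac{1/\varepsilon+C}{N}<1-\varepsilon .$$
Taking for $v$ the four chosen points gives $|m_1|,|m_2|<1$. Hence $m=0$. ∎

### 2.3. Proof of (a)

Consider the pairs of distinct points $(x,y),(x',y')\in\Delta_\varepsilon$ with the same image under $g$. They form a compact set, since $g$ is locally injective. On this set $x\ne x'$, by property 1. So there is a $\delta>0$ with $|x-x'|\ge\pi\delta$ for all such pairs. It follows that the local diffeomorphism
$$G:\operatorname{int}\Delta_\varepsilon\times\mathbb R\to\Omega\times\mathbb R,\qquad G(x,y,h)=\big(g(x,y),\ x+\delta\arctan h\big)$$
is injective.

Its cotangent lift $(Q,\xi)\mapsto(G(Q),\,dG(Q)^{-T}\xi)$ is symplectic. Compose the lift with the action-angle map
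$$(X,\Theta)\longmapsto\Big(\sqrt{\tfrac{1+X_1}{\pi}}\,e^{2\pi i\Theta_1},\ \sqrt{\tfrac{1+X_2}{\pi}}\,e^{2\pi i\Theta_2},\ X_3+i\Theta_3\Big),$$
which is a local symplectomorphism from $T^*(\Omega\times\mathbb R)$ into $(B^4(3)\cap P(2,2))\times\mathbb C$.

The composite is injective on the set where $\xi_1,\xi_2\in(\varepsilon,1-\varepsilon)$. Indeed, two points with the same image have the same base point $Q$, and their covectors satisfy
$$\xi-\xi'=dG(Q)^T(m_1,m_2,0)=(m\cdot g_x,\ m\cdot g_y,\ 0)$$
for some $m\in\mathbb Z^2$. Property 2 forces $m=0$.

We have embedded $\operatorname{int}\Delta_\varepsilon\times(\varepsilon,1-\varepsilon)^2\times T^*\mathbb R$. By §2.1, this set contains a symplectic copy of $S\times\mathbb C$. ∎

## 3. The obstruction

### 3.1. Setting

We treat the two cases together:

- **Ball:** $X=\mathbb{CP}^2$, $A$ is the class of degree $d$, and $k=3d-1$.
- **Cube:** $X=\mathbb{CP}^1\times\mathbb{CP}^1$, $A$ is the class of bidegree $(d,1)$, and $k=2d+1$.

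In both cases $c_1(A)=k+1$. Give $X$ its standard Kähler form in the class $\kappa c_1$, with $\kappa>0$. It then contains the interior of $B^4(3\kappa)$, respectively $P(2\kappa,2\kappa)$. Let $(M,\omega,J_0)$ be the Kähler product of $X$ with a flat torus $\mathbb C^{n-2}/\Lambda$.

**Proposition.** *If $E(1,k,\dots,k)\subset\mathbb C^n$ embeds symplectically into $M$, then $\kappa\ge k/(k+1)$.*

This implies (b). Given an embedding forbidden by (b), choose $\kappa<\lambda=k/(k+1)$ with $R<3\kappa$, respectively $R<2\kappa$. The image of $E(1,k,\dots,k)$ in $X\times\mathbb C^{n-2}$ is compact, so it projects injectively to $M$ if $\Lambda$ is sparse enough. This contradicts the Proposition.

All almost complex structures below are $\omega$-tame. We use the following standard facts [MS, Chapters 2, 3 and 5].

- Every nonconstant holomorphic sphere covers a simple one. The injective points of a simple sphere form an open dense set.
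- For a generic path $J_s$, the pairs $(s,u)$ with $u$ a parametrized simple $J_s$-sphere in a class $A'$ form an oriented manifold of dimension $1+2n+2c_1(A')$. If $J_0$ is integrable and regular, the boundary at $s=0$ carries its complex orientation, up to one overall sign.
- If $J_\nu\to J$, then $J_\nu$-spheres in a fixed class with one marked point have a subsequence that Gromov converges to a stable $J$-holomorphic map in that class.

On spheres in $M$ we have $[\omega]=\kappa c_1$. So every nonconstant holomorphic sphere has $c_1>0$.

From now on $x,y$ are the standard complex affine coordinates on $X$. Let $p\in M$ be the point $(x,y)=(1,1)$ over the origin of the torus. Near $p$ put
$$f=\log x+i\log y,\qquad f(p)=0 .$$

Suppose $J=J_0$ near $p$. A *pointed sphere* is a nonconstant $J$-holomorphic map $u:\mathbb{CP}^1\to M$ with $u(0)=p$. Its *order* $\operatorname{ord}u\in\{1,2,\dots,\infty\}$ is the order of vanishing of $f\circ u$ at $0$.

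Let $\mathcal M(J)$ be the space of simple pointed spheres of class $A$ and order at least $k$, modulo the group $\Gamma$ of Möbius transformations fixing $0$. This group has complex dimension $2$ and acts freely and properly.

Call $J$ *good* if $\operatorname{ord}u\le c_1(u)-1$ for every simple pointed sphere $u$. In that case a pointed sphere that covers a simple one $m$ times satisfies
$$\operatorname{ord}u\le m\big(c_1(u)/m-1\big)=c_1(u)-m.\tag{2}$$

### 3.2. The standard complex structure

**Lemma 2.** *$J_0$ is good, and $\mathcal M(J_0)$ is transversally cut out and nonempty.*

*Proof.* All $J_0$-spheres are constant in the torus factor.

*Goodness.* The divisor $D=X\setminus(\mathbb C^*)^2$ is anticanonical. So for a pointed sphere $u$, the set $u^{-1}(D)$ has at least one and at most $c_1(u)$ points. These points are exactly the poles of
$$u^*\Big(\frac{dx}x+i\,\frac{dy}y\Big).$$
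Each pole is simple, with residue $\operatorname{ord}(x\circ u)+i\operatorname{ord}(y\circ u)\neq0$. A nonzero meromorphic form on $\mathbb{CP}^1$ has two more poles than zeros, so this form has at most $c_1(u)-2$ zeros. Near $0$ it equals $d(f\circ u)$. Hence $\operatorname{ord}u\le c_1(u)-1$, and equality requires $c_1(u)$ distinct poles.

*Transversality.* Let $e_0,\dots,e_k$ be the list
$$\underbrace{1,\dots,1}_{d},\ \underbrace{i,\dots,i}_{d},\ \underbrace{-1-i,\dots,-1-i}_{d}\qquad\text{or}\qquad\underbrace{1,\dots,1}_{d},\ i,\ \underbrace{-1,\dots,-1}_{d},\ -i,$$
for the ball and the cube respectively. Factoring homogeneous coordinates shows that every pointed sphere of class $A$ has the form
$$x(t)=\prod_j(1-b_jt)^{\operatorname{Re}e_j},\qquad y(t)=\prod_j(1-b_jt)^{\operatorname{Im}e_j}.\tag{3}$$
It meets $D$ at the points $t=1/b_j\in\mathbb{CP}^1$. Conversely, any distinct $b_0,\dots,b_k\in\mathbb C$ define a pointed sphere of class $A$ in this way. We have
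$$f(u(t))=\sum_je_j\log(1-b_jt)=-\sum_{l\ge1}\frac{t^l}{l}\sum_je_jb_j^{\,l}.\tag{4}$$

The bundle $TM$ is spanned by global holomorphic vector fields. Hence $H^1(u^*TM)=0$ for every sphere $u$, so $J_0$ is regular. For the same reason $u\mapsto u(0)$ is a submersion.

It remains to show that the coefficients of $t,\dots,t^{k-1}$ in (4) vanish transversally among pointed spheres. If $\operatorname{ord}u\ge k$, the $b_j$ are distinct by the first step. The Jacobian of these coefficients with respect to the $b_j$ is
$$\big(-e_jb_j^{\,l-1}\big)_{1\le l\le k-1,\ 0\le j\le k}.$$
This is a Vandermonde matrix with rescaled columns, so it has full rank $k-1$.

*Existence.* We use the residual polygon construction from the theory of flat surfaces; see Gendron–Tahar [GT]. In the $\zeta$-plane, take the convex polygon with consecutive edge vectors $e_0,\dots,e_k$. It is a triangle or a rectangle with subdivided sides. Outside each edge attach a perpendicular half-infinite strip. Glue the two infinite sides of each strip by translation, making it a cylinder.

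All $k+1$ vertices become a single point. The angle there is $(k-1)\pi$ from the polygon plus $(k+1)\pi$ from the cylinders, so $2k\pi$ in total. Adding a point at the end of each cylinder gives a closed Riemann surface with one vertex, $k+1$ edges and $k+2$ faces. Its Euler characteristic is $2$, so it is $\mathbb{CP}^1$.

Choose a coordinate $t$ in which the vertex is $0$ and the ends of the cylinders are finite points $1/b_j$. The form $d\zeta$ descends to a meromorphic form with a zero of order $k-1$ at $0$. Its only poles are simple ones at the points $1/b_j$, with residues $-e_j/2\pi i$. Therefore
$$-2\pi i\,d\zeta=\sum_je_j\,d\log(1-b_jt).$$
By (4), the sphere (3) with these $b_j$ has order $k$. It is simple by (2). ∎

### 3.3. Area inside an ellipsoid

The next lemma is a weighted form of Lelong's monotonicity inequality (compare [D]). Write $\omega_0$ for the standard form on $\mathbb C^n$.

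**Lemma 3.** *Let $E=E(a_1,\dots,a_n)$ be any ellipsoid. Let $\Sigma\subsetneq\mathbb{CP}^1$ be an open set containing $0$, and let $w:\Sigma\to\operatorname{int}E$ be a proper holomorphic map with $w(0)=0$. Then*
$$\int_\Sigma w^*\omega_0\ \ge\ \min_j\,a_j\operatorname{ord}_0w_j .$$

*Proof.* Replace $E$ by $cE$ for generic $c<1$, and let $c\to1$ at the end. We may then assume that $\Sigma$ is a compact surface whose boundary maps to $\partial E$.

Let $\rho:\mathbb C^n\setminus\{0\}\to\partial E$ be the projection along the flow $z_j\mapsto e^{\tau/a_j}z_j$, $\tau\in\mathbb R$. We claim that $\rho^*\omega_0$ is nonnegative on complex lines. The flow is holomorphic and preserves $\rho$, so it suffices to check this at $z\in\partial E$. There the generator $Y=(z_j/a_j)_j$ of the flow is normal to $\partial E$. So $d\rho$ is the identity on $(\mathbb CY)^\perp$ and maps $\mathbb CY$ to $\mathbb R\,iY$. Hence $\rho^*\omega_0(v,iv)$ is the squared length of the component of $v$ in $(\mathbb CY)^\perp$, which proves the claim.

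Let $\sigma=\frac12\sum_j|z_j|^2\,d\arg z_j$ be the standard primitive of $\omega_0$. Remove a small disc of radius $r$ around each of the finitely many zeros of $w$. Since $w=\rho\circ w$ on $\partial\Sigma$, Stokes' theorem and the claim give
$$\int_\Sigma w^*\omega_0=\int_{\partial\Sigma}(\rho\circ w)^*\sigma\ \ge\ \sum_{\text{zeros}}\ \oint_{|t|=r}(\rho\circ w)^*\sigma,$$
where $t$ is a local coordinate at each zero.

On such a circle,
$$(\rho\circ w)^*\sigma=\frac1{2\pi}\sum_j\mu_j\,a_j\,d\arg w_j,\qquad \mu_j=\frac{\pi|(\rho\circ w)_j|^2}{a_j}\ge0,\qquad\sum_j\mu_j=1.$$
Here we omit the coordinates $w_j$ that vanish identically near the zero. For the others, $d\arg w_j=(\operatorname{ord}w_j+O(r))\,d\arg t$. So each zero contributes at least $\min_ja_j\operatorname{ord}w_j-O(r)$. Let $r\to0$. ∎

### 3.4. Deforming the complex structure

Let $B$ be a small closed coordinate ball around $p$.

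**Lemma 4.** *Suppose $J_1=J_0$ on $B$. Then there is a path $J_s$ from $J_0$ to $J_1$, constant on $B$, such that $J_s$ is good for all $s<1$, and*
$$W=\{(s,[u]):\ 0\le s<1,\ [u]\in\mathcal M(J_s)\}$$
*is an oriented 1-manifold with boundary $\mathcal M(J_0)$. All its boundary points have the same sign.*

*Proof.* We check that the usual transversality argument also controls jets at $0$, as in [CM]. Let $u$ be a simple $J_s$-sphere with $0<s<1$. The linearization of the Cauchy–Riemann equation in $(u,J)$ is
$$L(\xi,Y)=D_u\xi+\tfrac12\,Y\circ du\circ j,$$
where the variation $Y$ of $J_s$ must vanish on $B$.

Since $\omega$ is exact on $B$, the sphere has a nonempty open set of injective points mapped outside $B$. An element of the cokernel of $L$ vanishes on that set, and hence everywhere by unique continuation. So $L$ is onto, exactly as in [MS, §3.2].

Now suppose $u(0)=p$, and fix $\ell\ge1$. Near $0$ we have $D_u=\bar\partial$ in holomorphic coordinates. So $D_u$ is also a Cauchy–Riemann operator on $u^*TM\otimes\mathcal O(-\ell\cdot0)$, the bundle whose sections are those divisible by $t^\ell$ near $0$. The same argument shows that $L$ is onto for this bundle.

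Represent any holomorphic $(\ell-1)$-jet at $0$ by a smooth section $\xi_0$ of $u^*TM$ that is holomorphic near $0$. Then $D_u\xi_0$ vanishes near $0$, so we can solve $L(\xi,Y)=-D_u\xi_0$ with $\xi$ divisible by $t^\ell$. The element $(\xi_0+\xi,Y)$ of $\ker L$ has the given jet.

Thus the conditions $u(0)=p$ and $\operatorname{ord}u\ge\ell$, which are $n+\ell-1$ complex equations, are transverse on the universal moduli space. By the Sard–Smale theorem they are transverse over $0<s<1$ for a generic path, for all $\ell$ and all classes $A'$. After dividing by $\Gamma$, the solutions form a manifold of dimension
$$1+2n+2c_1(A')-2(n+\ell-1)-4=2\big(c_1(A')-\ell\big)-1 .$$

For $\ell=c_1(A')$ this is negative, so $J_s$ is good. For $A'=A$ and $\ell=k$ it equals $1$. Lemma 2 gives goodness and transversality at $s=0$.

The equations are complex valued and $\Gamma$ is a connected complex group, so $W$ inherits an orientation. At $s=0$ the equations and the action of $\Gamma$ are holomorphic. Hence all boundary points have the same sign. ∎

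The last lemma is a form of [CM, Lemma 7.2].

**Lemma 5.** *Let $J_\nu\to J$, all equal to $J_0$ on $B$. Suppose that $[u_\nu]\in\mathcal M(J_\nu)$ Gromov converges, with $0$ as marked point. Then the limit has distinct nonconstant components $v_1,\dots,v_r$ which, suitably parametrized, are pointed spheres with $\sum_j\operatorname{ord}v_j\ge k$.*

*Proof.* In the domain of the limit, let $Z$ be the connected component of the preimage of $p$ that contains the marked point. It is a point or a tree of constant spheres. Let $v_1,\dots,v_r$ be the nonconstant components that meet $Z$. The domain is a tree of spheres, so each $v_j$ meets $Z$ in exactly one point. Take that point as its origin. We may assume that all the orders are finite.

Draw a small circle around the origin of each $v_j$. These circles bound a neighbourhood of $Z$ that maps into the interior of $B$. For large $\nu$, the corresponding circles in the domain of $u_\nu$ bound a region that contains $0$ and maps into $B$. The winding numbers of $f\circ u_\nu$ along them are the numbers $\operatorname{ord}v_j$. By the argument principle, their sum counts the zeros of $f\circ u_\nu$ in the region. So it is at least $k$. ∎

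### 3.5. Proof of the Proposition

Let $\varphi:E=E(1,k,\dots,k)\to M$ be a symplectic embedding.

**Choice of $J_1$.** Take a holomorphic chart $\chi:(\mathbb C^n,0)\to(M,p)$ such that $d\chi(0)$ is unitary and $f\circ\chi$ is a constant multiple of $z_1$. Symplectomorphisms of $M$ act transitively on symplectic frames, so we may assume that $\varphi$ and $\chi$ have the same 1-jet at $0$.

Patch the two maps with a cutoff function on a tiny ball. This gives a smooth embedding $\psi:E\to M$ that is $C^1$-close to $\varphi$, equals $\chi$ near $0$, and equals $\varphi$ outside the tiny ball. The structure $\psi_*i$ is therefore tame. Extend it to a tame structure $J_1$ on $M$. Then $J_1=J_0$ on a small ball $B$ around $p$.

The closed form $\psi^*\omega-\omega_0$ has compact support in $\operatorname{int}E$. Since $H_c^2(\operatorname{int}E)=0$, it has a compactly supported primitive, so it integrates to zero over proper curves. For a pointed $J_1$-sphere $v$, apply Lemma 3 to $\psi^{-1}\circ v$ on $v^{-1}(\psi(\operatorname{int}E))$. The rest of $v$ has nonnegative area, so
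$$\int v^*\omega\ \ge\ \min(\operatorname{ord}v,\ k).\tag{5}$$

Now take $J_s$ and $W$ from Lemma 4.

**The projection $W\to[0,1)$ is proper.** Consider a sequence in $W$ with $s_\nu\to s<1$, and pass to a Gromov limit. Let $v_1,\dots,v_r$ be given by Lemma 5, with covering multiplicities $m_j$. Since $J_s$ is good, (2) gives
$$k\le\sum_j\operatorname{ord}v_j\le\sum_j\big(c_1(v_j)-m_j\big)\le k+1-\sum_jm_j .$$
Hence $r=1$, $m_1=1$ and $c_1(v_1)=k+1$. So there is no other nonconstant component. There is no constant component either, since otherwise the tree would have a constant leaf, which one marked point cannot stabilize. The limit is therefore a single simple sphere and lies in $W$.

**Conclusion.** By Lemma 2, $W$ has a boundary point. The component containing it cannot be compact, because the two ends of a compact oriented interval have opposite signs. By properness, this component contains a sequence with $s_\nu\to1$.

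Apply Lemma 5 to a Gromov limit of that sequence, and then apply (5):
$$\kappa(k+1)=\omega(A)\ \ge\ \sum_j\int v_j^*\omega\ \ge\ \sum_j\min(\operatorname{ord}v_j,\,k)\ \ge\ k .$$
This proves the Proposition and completes the proof of the Theorem. ∎
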